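\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tper}{tper}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\all}{all}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Small tropical circuits]{Small tropical circuits,\\
bottleneck values, and the assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A tropical circuit computes with real numbers by means of minimum,
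addition, and subtraction. It cannot branch.

We construct an explicit tropical circuit of size $O(n^5\log^2 n)$ for the
tropical permanent of an $n\times n$ matrix, that is, for the optimal value
of the assignment problem. For a bipartite graph with $m$ edges, the size
is $O(mn^3\log^2 n)$. The same bounds hold for ReLU networks.

Circuits of polynomial size for this function were recently obtained by a
general simulation that involves lattice reduction, and a direct
construction of small circuits was posed as an open problem. Our
construction solves this problem for the tropical permanent.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many algorithms of combinatorial optimization do nothing with their
numerical input except add, subtract, and compare. The outcome of a
comparison typically decides which numbers are to be looked at next. What
does it cost to give up such decisions, and to compute the optimal value by
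one fixed sequence of minima, sums, and differences?

The assignment problem is a basic test case. Its optimal value is the
\emph{tropical permanent}
\[
\tper(c)=\min_{\sigma\in S_n}\ \bigl(c_{1\sigma(1)}+\cdots+c_{n\sigma(n)}\bigr),
\]
which the Hungarian method finds in $O(n^3)$ steps. That method keeps a
current matching and searches for a path along which to augment it. A
circuit made of minima, sums, and differences cannot keep a matching: every
quantity it computes depends continuously on the input, and the matching
does not.

It was shown only recently~\cite{VEF} that the tropical permanent has
circuits of polynomial size at all. They come from a general theorem, whose
proof simulates lattice basis reduction and many copies of an optimization
algorithm. The resulting polynomials are large, and \cite{VEF} asks for a
direct construction of small circuits.

We give such a construction, of size $O(n^5\log^2 n)$. It rests on two
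observations. First, the shortest path computation in the Hungarian method
can be done without knowing the matching. The matching can be replaced by
the \emph{bottleneck values} of the edges, which are continuous functions
of the costs, and no distance changes. Second, bottleneck values reduce to
unweighted matching problems, and a tropical circuit can solve an
unweighted matching problem with a number of gates that is nearly linear in
the size of the adjacency matrix. The reason is that one wire can carry an
entire row of that matrix.

Section~\ref{sec:circuits} sets up the model and recalls earlier work, and
Section~\ref{sec:main} states our results. The construction then proceeds
from the bottom up. Sections~\ref{sec:packing}--\ref{sec:unweighted} deal
with unweighted graphs, Section~\ref{sec:bottleneck} with bottleneck
values, and Section~\ref{sec:hungarian} with the tropical permanent itself.
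The corollaries are derived in Section~\ref{sec:consequences}.

\section{Tropical circuits}
\label{sec:circuits}

A \emph{tropical circuit} is an acyclic network whose inputs are real
variables and the constant~$0$, and each of whose gates applies one of the
operations $\min$, $+$, $-$ to two earlier values. Its \emph{size} is the
number of gates. A circuit may have several outputs. We require exact
answers for all real inputs. See~\cite{Jukna} for background.

Since $\max(a,b)=a+b-\min(a,b)$, we shall use $\max$ freely. No other
constants, and no multiplications by scalars, are allowed; multiplying a
value by $2^p$ takes $p$ additions. Every function $f$ computed by a
tropical circuit is continuous, piecewise linear, and homogeneous:
\begin{equation}
\label{eq:homogeneous}
f(\lambda x)=\lambda f(x)\qquad\text{for all real $\lambda\ge 0$.}
\end{equation}

Throughout the paper, $G$ is a bipartite graph with $n\ge2$ \emph{rows},
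$n$ \emph{columns}, and an edge set $E$ of cardinality~$m$. The edge
joining row $i$ to column $j$ is denoted by~$ij$. We assume that $G$ has a
perfect matching. For $c\in\RR^E$, put
\[
\tper_G(c)=\min_M\ \sum_{e\in M}c_e\,,
\]
where $M$ ranges over the perfect matchings of~$G$. The complete bipartite
graph gives the tropical permanent.

The following three examples place our question in context.

\begin{example}
If subtraction is forbidden, the tropical permanent requires circuits of
exponential size. This is a theorem of M.~Jerrum and M.~Snir~\cite{JS}.
\end{example}

\begin{example}
The identity $\min(a,b)=a-\max(0,a-b)$ turns a tropical circuit into a
neural network with ReLU activations. (We allow skip connections, and count
the ReLU units.) C.~Hertrich and L.~Sering~\cite{HS} used this connection
to build networks of polynomial size that compute maximum flows exactly.
Their construction is direct: it is a branch-free version of an augmenting
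path algorithm.
\end{example}

\begin{example}
The paper~\cite{VEF} converts efficient optimization algorithms into
tropical circuits of polynomial size. This applies in particular to the
tropical permanent and to weighted matching. The circuits simulate lattice
algorithms, including the basis reduction used in the preprocessing method
of A.~Frank and \'E.~Tardos~\cite{FT}.
\end{example}

\begin{problem}[{\cite[Section~8]{VEF}}]
\label{problem:direct}
Give a direct construction of small tropical circuits for the tropical
permanent, or for weighted matching.
\end{problem}

We solve this problem for the tropical permanent, and more generally for
weighted matching in bipartite graphs. We do not treat non-bipartite
graphs; see Remark~\ref{rem:general}. Our proofs do not use the results
quoted in this section.

\section{Main results}
\label{sec:main}

\subsection*{The tropical permanent}

Given real \emph{potentials} $u_i$ on the rows and $v_j$ on the columns,
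the \emph{reduced cost} of an edge $ij$ is $r_{ij}=c_{ij}-u_i-v_j$. Call
the potentials \emph{optimal} if all reduced costs are nonnegative, and
some perfect matching consists of edges of reduced cost zero. In that case
\begin{equation}
\label{eq:duality}
\tper_G(c)=\sum_i u_i+\sum_j v_j\,,
\end{equation}
because the cost of any perfect matching exceeds the right-hand side by the
sum of its reduced costs.

\begin{theorem}
\label{th:main}
The function $\tper_G$, together with optimal potentials, can be computed
by a tropical circuit of size $O(mn^3\log^2 n)$. In particular, the
tropical permanent of an $n\times n$ matrix has a tropical circuit of size
$O(n^5\log^2 n)$.
\end{theorem}

All circuits in this paper are explicit, and can be written down in
polynomial time.

\begin{corollary}
\label{cor:minors}
The tropical permanents of all $(n-1)\times(n-1)$ submatrices of an
$n\times n$ matrix can be computed simultaneously by a tropical circuit of
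size $O(n^5\log^2 n)$.
\end{corollary}

\begin{corollary}
\label{cor:relu}
The function $\tper_G$ is computed by a ReLU network with integer weights
and $O(mn^3\log^2 n)$ units. The maximum weight of a (not necessarily
perfect) matching in a bipartite graph with $n+n$ vertices is computed by
such a network with $O(n^5\log^2 n)$ units.
\end{corollary}

\subsection*{Bottleneck values and unweighted graphs}

An edge of a graph is \emph{admissible} if it lies in some perfect
matching. For $r\in\RR^E$, the \emph{bottleneck value} of an admissible
edge $e$ of~$G$ is
\[
b_e(r)=\min_{M\ni e}\ \max_{f\in M}\ r_f\,,
\]
where $M$ ranges over the perfect matchings that contain~$e$.
Theorem~\ref{th:main} is deduced from the following result.

\begin{theorem}
\label{th:bottleneck}
The bottleneck values of all admissible edges of~$G$ can be computed by a
tropical circuit of size $O(mn^2\log^2 n)$.
\end{theorem}

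This in turn comes from a circuit that receives the graph itself as input.

\begin{theorem}
\label{th:unweighted}
There is a tropical circuit of size $O(n^2\log^2 n)$ with the following
property. Suppose its inputs are the number~$1$ and the entries of an
$n\times n$ zero-one matrix~$A$. Then its outputs form the zero-one matrix
of admissible edges of the bipartite graph defined by~$A$.
\end{theorem}

\section{Boolean matrices packed into real numbers}
\label{sec:packing}

In this section and the next, one input of the circuit is equal to~$1$. We
show that the product of a Boolean vector and a stored Boolean $n\times n$
matrix then takes only $O(n\log n)$ gates.

The devices involved are familiar. Treating a long integer as a bit vector
is the idea behind the vector machines of V.~Pratt and
L.~Stockmeyer~\cite{PS}. Leaving gaps between the legal digits, so that
they can be read by continuous operations, is a technique used by
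H.~Siegelmann and E.~Sontag~\cite{SS}. We read the digits by repeated
folding, as in M.~Telgarsky's sawtooth functions~\cite{Telgarsky}.

Put
\[
w=\lceil\log_2 n\rceil+2,\qquad B=2^w\ge 4n,\qquad N=B^n,\qquad h=N/B.
\]
The powers $2^p$ with $0\le p\le wn$ are computed once and for all, with
$wn$ additions.

\begin{definition}
A vector $x\in\{0,1\}^n$ is \emph{stored} as the $n$ numbers
$Nx_1,\dots,Nx_n$. A matrix $A\in\{0,1\}^{n\times n}$ is \emph{stored} as
the $n$ numbers
\begin{equation}
\label{eq:packed}
a_i=\sum_{j=1}^n A_{ij}B^{n-j}\qquad(1\le i\le n).
\end{equation}
Note that $0\le a_i<N$.
\end{definition}

All vectors are row vectors, and we identify them with subsets of
$\{1,\dots,n\}$. We write $e_i$ for a unit vector, and $\one$ for the
all-ones vector. An \emph{instruction} is any of the following operations
on stored vectors and matrices:
\begin{enumerate}
\item[(a)] forming a constant vector, or applying $\wedge$, $\vee$, $\neg$
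coordinatewise;
\item[(b)] forming $\first(x)$, which keeps the first nonzero entry of $x$
and erases the others (with $\first(0)=0$); or forming $\all(x)$, which is
$\one$ if $x=\one$, and $0$ otherwise;
\item[(c)] the assignment $A[x]\leftarrow y$, which replaces row $i$ of $A$
by~$y$ for each $i\in x$;
\item[(d)] forming the Boolean product $xA$, given by
$(xA)_j=\bigvee_i (x_i\wedge A_{ij})$.
\end{enumerate}

\begin{lemma}
\label{lem:instruction}
Each instruction can be carried out with $O(n\log n)$ gates.
\end{lemma}

\begin{proof}
On the set $\{0,N\}$, the operations $\wedge$, $\vee$, $\neg$ are given by
$\min$, $\max$, and $z\mapsto N-z$. So (a) takes $O(n)$ gates. So does~(b),
by means of prefix disjunctions and conjunctions.

For (c), compute
\[
a=\sum_j\min(Ny_j,\,B^{n-j})=\sum_j y_jB^{n-j},
\]
and replace each $a_i$ by $\min(a_i,\,N-Nx_i)+\min(a,\,Nx_i)$. This takes
$O(n)$ gates.

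For (d), let $k_j=\sum_i x_iA_{ij}\in\{0,\dots,n\}$. We need the numbers
$\min(N,Nk_j)$. Define
\[
z_j=\sum_{l=j}^n k_l\,hB^{j-l},\qquad \rho_j=z_j-k_jh .
\]
The number $z_1=\sum_i\min(a_i,Nx_i)$ takes $O(n)$ gates, and
$z_{j+1}=B\rho_j$. Moreover
\[
0\le\rho_j\le \frac{nh}{B-1}\le\frac h3\,,\qquad 0\le z_j\le 2^wh.
\]
Thus $\rho_j$ is the distance from $z_j$ to the lattice $h\ZZ$.

To compute this distance, start with $z=z_j$ and apply the folds
\begin{equation}
\label{eq:fold}
z\leftarrow\min(z,\ 2^ph-z)\qquad\text{for }p=w,w-1,\dots,0.
\end{equation}
The fold with index $p$ maps $[0,2^ph]$ into $[0,2^{p-1}h]$, and preserves
the distance to $h\ZZ$. The final value lies in $[0,h/2]$, so it equals
$\rho_j$. We then obtain $Nk_j=B(z_j-\rho_j)$ and $z_{j+1}=B\rho_j$ by
repeated doubling. Each $j$ takes $O(w)$ gates.
\end{proof}

\begin{example}
Let $n=2$, so that $w=3$, $B=h=8$, and $N=64$. The matrix with rows $(1,1)$
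and $(1,0)$ is stored as $a_1=9$, $a_2=8$. For $x=(1,1)$ we get $z_1=17$.
The folds \eqref{eq:fold} produce $17,15,1,1$. Hence $\rho_1=1$, $k_1=2$,
and $z_2=8$. Folding $z_2$ produces $8,8,8,0$, so $k_2=1$.
\end{example}

\section{Admissible edges of an unweighted graph}
\label{sec:unweighted}

We now prove Theorem~\ref{th:unweighted}. By Horner's rule, the input
matrix $A$ and its transpose $A^{\mathsf T}$ can be brought into the form
\eqref{eq:packed} with $O(n^2\log n)$ gates. A stored bit $Nx_i$ is
converted back by $x_i=\min(Nx_i,1)$. In view of
Lemma~\ref{lem:instruction}, it suffices to find the admissible edges by a
fixed sequence of $O(n\log n)$ instructions.

\subsection*{Finding a perfect matching}

We keep a matching $M$ as its matrix $P$ together with $Q=P^{\mathsf T}$.
Initially both are zero. The vectors $\one Q$ and $\one P$ are the sets of
matched rows and matched columns. We run the following program.
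\begin{equation}
\label{eq:program}
\begin{array}{l}
\textbf{for } q:=n \textbf{ downto } 1 \textbf{ do}\\
\quad L:=\lfloor n/q\rfloor;\quad X_1:=\neg(\one Q);\quad U:=0\\
\quad \textbf{for } l:=1 \textbf{ to } L \textbf{ do}\\
\qquad Y_l:=(X_lA)\wedge\neg U;\quad U:=U\vee Y_l;\quad X_{l+1}:=Y_lQ\\
\quad y:=\first(U\wedge\neg(\one P))\\
\quad \textbf{for } l:=L \textbf{ downto } 1 \textbf{ do}\\
\qquad y':=y\wedge Y_l;\quad x:=\first(X_l\wedge (y'A^{\mathsf T}))\\
\qquad y:=(y\wedge\neg y')\vee(xP);\quad P[x]\leftarrow y';\quad
Q[y']\leftarrow x
\end{array}
\end{equation}
The loop bounds do not depend on~$A$, and the number of instructions is
$O(\sum_q n/q)=O(n\log n)$. The choice of $L$ comes from the bound on
augmenting paths due to J.~Hopcroft and R.~Karp~\cite{HK}, which is
reproved below.

\begin{lemma}
\label{lem:program}
After each pass of the outer loop in \eqref{eq:program}, $P$ is the matrix
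of a matching in~$A$, and $Q=P^{\mathsf T}$. If $A$ has a perfect matching,
then the final matching is perfect.
\end{lemma}

\begin{proof}
Consider a pass that begins with a matching~$M$. The sets $Y_l$ are
pairwise disjoint. The set $X_1$ consists of the unmatched rows, and
$X_{l+1}$ consists of the partners of the matched columns in~$Y_l$. So the
sets $X_l$ are pairwise disjoint too.

If $U$ contains no unmatched column, then $y=0$ and the pass changes
nothing. Otherwise $y$ selects an unmatched column
$j_\lambda\in Y_\lambda$, for some $\lambda\le L$. In the last loop, the
steps with $l>\lambda$ have $y'=x=0$, and have no effect. Each step with
$l\le\lambda$ begins with $y=\{j_l\}\subset Y_l$. It selects a row
$i_l\in X_l$ adjacent to~$j_l$, which exists by the definition of~$Y_l$.
This row of $P$ has not yet been overwritten, since the $X_l$ are disjoint.
If $l>1$, then $y$ becomes the old partner $j_{l-1}\in Y_{l-1}$ of~$i_l$.
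If $l=1$, then $i_1$ is unmatched. In either case, the step records $i_l$
and $j_l$ as partners of each other. Therefore the pass augments $M$ along
the simple path $i_1,j_1,i_2,j_2,\dots,i_\lambda,j_\lambda$.

Now suppose that $A$ has a perfect matching $M^*$, and that exactly $q$
rows are unmatched when the pass with index $q$ begins. The symmetric
difference of $M$ and $M^*$ contains $q$ vertex-disjoint augmenting paths.
One of them has at most $L$ rows. By induction on~$l$, its $l$th row lies
in $X_1\cup\dots\cup X_l$, and its $l$th column lies in
$Y_1\cup\dots\cup Y_l$. Hence $U$ contains an unmatched column, and the
pass leaves $q-1$ rows unmatched. The second claim follows.
\end{proof}

\subsection*{From one perfect matching to all admissible edges}

Suppose the final matching is perfect, and let $S=AQ$ (Boolean product).
Then $S_{ii'}=1$ exactly when row $i$ is adjacent to the partner of
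row~$i'$. In particular, $S_{ii}=1$ for all~$i$.

View $S$ as a directed graph on the rows. The perfect matchings of $A$
correspond to the permutations $\pi$ of the rows such that
$S_{i,\pi(i)}=1$ for all~$i$. As all loops are present, an arc of $S$ is
used by such a permutation if and only if it lies on a directed cycle
(possibly a loop).

Let $T$ be obtained by squaring $S$ repeatedly, $\lceil\log_2 n\rceil$
times. This is the reachability matrix of~$S$. An edge $ij$ is thus
admissible if and only if $T_{i'i}=1$, where $i'$ is the partner of
column~$j$. Consequently the set of rows joined to column $j$ by admissible
edges is
\[
(e_jA^{\mathsf T})\wedge\bigl((e_jQ)T\bigr)\wedge\all(\one P).
\]
By Lemma~\ref{lem:program}, the last term makes this formula correct also
when $A$ has no perfect matching.

A product of two stored matrices $C$ and $D$ takes $O(n)$ instructions:
write $(e_iC)D$ into row $i$ of a new matrix, for each~$i$. So this part of
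the computation also takes $O(n\log n)$ instructions, and
Theorem~\ref{th:unweighted} is proved. \qed

\section{Bottleneck values}
\label{sec:bottleneck}

To prove Theorem~\ref{th:bottleneck}, we cut the cost vector into zero-one
layers, as in the definition of the Lov\'asz extension of a set
function~\cite{Lovasz}.

Sort the numbers $r_f$ into $\theta_1\le\dots\le\theta_m$. A bubble sort
network does this with $O(m^2)=O(mn^2)$ gates. For $1\le l<m$, put
$g_l=\theta_{l+1}-\theta_l$, and let $A^{(l)}$ be the zero-one matrix of
the edges $f\in E$ with $r_f\le\theta_l$. No $r_f$ lies strictly between
$\theta_l$ and $\theta_{l+1}$, so
\begin{equation}
\label{eq:layer}
g_l\,A^{(l)}_f=\min\bigl(g_l,\ \max(0,\ \theta_{l+1}-r_f)\bigr)
\qquad(f\in E).
\end{equation}
This includes the case $g_l=0$, where both sides vanish. Hence the matrix
$g_lA^{(l)}$ can be computed with $O(m)$ gates, even though $A^{(l)}$
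itself is a discontinuous function of~$r$.

For each $l$, take a copy of the circuit of Theorem~\ref{th:unweighted},
and give it the inputs $g_l$ and $g_lA^{(l)}$ in place of $1$ and~$A$. Let
$e$ be an admissible edge of~$G$. It is an admissible edge of $A^{(l)}$ if
and only if $b_e(r)\le\theta_l$. By~\eqref{eq:homogeneous}, the output of
the $l$th copy at position $e$ is therefore
\[
o_{l,e}=\begin{cases} g_l&\text{if } b_e(r)\le\theta_l,\\
0&\text{otherwise.}\end{cases}
\]
Since $b_e(r)$ is one of the numbers $\theta_l$, these outputs telescope:
\[
b_e(r)=\theta_m-\sum_{l=1}^{m-1}o_{l,e}\,.
\]
The total size is $O(mn^2\log^2 n)$, which proves
Theorem~\ref{th:bottleneck}. \qed

\section{Shortest augmenting paths without a matching}
\label{sec:hungarian}

Our circuit for $\tper_G$ follows the Hungarian method~\cite{Kuhn} in its
shortest path form, due to N.~Tomizawa~\cite{Tomizawa} and to J.~Edmonds
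and R.~Karp~\cite{EK}. The new ingredient is
Lemma~\ref{lem:distances}, which removes the matching from the computation.

\begin{definition}
\label{def:digraphs}
Fix $K=2^{\lceil\log_2 n\rceil}$. Let $F$ be a bipartite graph with $k\le n$
rows and $k$ columns, and with edge costs $r\ge0$. Suppose that $F$ has a
perfect matching $M$ on which $r$ vanishes. We define two directed graphs
on the vertices of~$F$. Both have an arc $i\to j$ of length $r_{ij}$ for
every edge~$ij$. In addition:
\begin{itemize}
\item $H_M$ has an arc $j\to i$ of length $0$ for every edge $ij\in M$;
\item $H$ has an arc $j\to i$ of length $K\,b_{ij}(r)$ for every admissible
edge $ij$ of~$F$, with bottleneck values taken in~$F$.
\end{itemize}
\end{definition}

The graph $H_M$ is the usual residual graph. The graph $H$ does not depend
on~$M$. Its set of arcs is determined by~$F$, and its arc lengths are
supplied by Theorem~\ref{th:bottleneck}.

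\begin{lemma}
\label{lem:distances}
The graphs $H$ and $H_M$ have the same distances. This remains true if the
same new vertices, and the same new arcs of nonnegative length, are added
to both.
\end{lemma}

\begin{proof}
Every edge of $M$ is admissible and has bottleneck value~$0$. Thus $H_M$ is
a subgraph of $H$, with the same arc lengths. It remains to show that each
of the other arcs of $H$ can be replaced by a path in $H_M$ that is no
longer.

Such an arc goes from $j$ to $i$, where $ij\notin M$ is admissible. Choose
a perfect matching $M'\ni ij$ all of whose edges have cost at most
$b_{ij}(r)$. The symmetric difference of $M$ and $M'$ contains an
alternating cycle through~$ij$. Direct its $M'$-edges from rows to columns,
and its $M$-edges from columns to rows. The result is a directed cycle in
$H_M$. Deleting the arc $i\to j$ leaves a path from $j$ to~$i$ of length at
most $(k-1)\,b_{ij}(r)\le K\,b_{ij}(r)$.
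\end{proof}

\begin{example}
Let $n=k=2$, with $r_{11}=r_{22}=0$, $r_{12}=\alpha\ge0$, and
$r_{21}=\beta\ge0$. Let $M=\{11,22\}$. The distance in $H_M$ from column~$2$
to row~$1$ is~$\beta$. The graph $H$ has a direct arc between these
vertices, of length $2\max(\alpha,\beta)\ge\beta$. This length tends to
zero as the matching $\{12,21\}$ approaches a tie with~$M$. At the tie, $H$
contains the residual graphs of both matchings, and no choice between them
has to be made.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Number the rows and columns so that $11,22,\dots,nn$ are edges of~$G$. This
numbering depends on $G$ but not on the costs. Let $G_k$ be the subgraph
induced by the first $k$ rows and the first $k$ columns. We compute optimal
potentials for $G_1,\dots,G_n$ in turn. For $G_1$, take $u_1=c_{11}$ and
$v_1=0$.

Suppose optimal potentials for $G_k$ have been computed, where $k<n$. Let
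$M$ be a perfect matching of $G_k$ with zero reduced costs. It is used only
in the analysis. Denote the new row by $s$ and the new column by~$t$. The
circuit performs four steps.

\smallskip
\emph{Step 1: extend the potentials.} Put
\[
v_t=\min_{i\le k,\ it\in E}(c_{it}-u_i),\qquad
u_s=\min_{j\le k+1,\ sj\in E}(c_{sj}-v_j).
\]
If the first minimum has no terms, put $v_t=0$. The second one always has
the term $j=t$. Now the reduced costs $r$ of all edges of $G_{k+1}$ are
nonnegative.

\smallskip
\emph{Step 2: compute the arc lengths.} Form the graphs $H$ and $H_M$ of
Definition~\ref{def:digraphs} for $F=G_k$. Add to both the vertices $s$
and~$t$, and an arc $i\to j$ of length $r_{ij}$ for each edge $ij$ of
$G_{k+1}$ that is not in~$G_k$. The circuit computes the arc lengths of $H$
by Theorem~\ref{th:bottleneck}, followed by $\log_2K$ doublings per edge.
(For $k=1$, the only bottleneck value is~$0$.)

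\smallskip
\emph{Step 3: compute distances.} Put $d(s)=0$, and $d(x)=r_{st}$ for all
other vertices~$x$. Go through the list of arcs $x\to y$ of $H$ a total of
$2k+1$ times, performing the Bellman--Ford update
\[
d(y)\leftarrow\min\bigl(d(y),\ d(x)+\operatorname{length}(x\to y)\bigr).
\]
The lengths are nonnegative, and there are $2k+2$ vertices. So by
Lemma~\ref{lem:distances}, the final values are
\begin{equation}
\label{eq:d}
d(x)=\min\bigl(r_{st},\,\dist_H(s,x)\bigr)
=\min\bigl(r_{st},\,\dist_{H_M}(s,x)\bigr).
\end{equation}

\smallskip
\emph{Step 4: update the potentials.} Subtract $d(i)$ from $u_i$ for each
row~$i$, and add $d(j)$ to $v_j$ for each column~$j$.

\smallskip
Let us check that the new potentials are optimal for $G_{k+1}$. The new
reduced costs are
\[
r'_{ij}=r_{ij}+d(i)-d(j).
\]
By~\eqref{eq:d}, we have $d(y)\le d(x)+\operatorname{length}(x\to y)$ for
every arc of~$H_M$. Hence $r'\ge0$. For $ij\in M$, both arcs between $i$
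and $j$ have length zero, so $d(i)=d(j)$ and $r'_{ij}=0$.

Take a simple shortest path from $s$ to $t$ in~$H_M$. It exists, and has
length at most~$r_{st}$, because of the arc $s\to t$. So $d$ agrees with
$\dist_{H_M}(s,\cdot)$ along this path, and $r'$ vanishes on its edges.
Every arc of $H_M$ from a column to a row comes from~$M$, so the path is an
augmenting path for~$M$. Augmenting along it gives a perfect matching of
$G_{k+1}$ on which $r'$ vanishes, as required.

Steps 1 and 4 take $O(m)$ gates, Step~2 takes $O(mn^2\log^2 n)$, and Step~3
takes $O(mn)$. After $n-1$ rounds we have optimal potentials for~$G$, and
\eqref{eq:duality} gives $\tper_G(c)$.
\end{proof}

\begin{remark}
\label{rem:general}
Bipartiteness is essential to this argument. It ensures that shortest
augmenting paths are ordinary shortest paths in a directed graph, so that
an arc can be replaced by a path as in Lemma~\ref{lem:distances}. In a
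general graph, concatenating two alternating paths may produce an
alternating walk that contains no alternating path with the same ends. The
non-bipartite part of Problem~\ref{problem:direct} remains open.
\end{remark}

\section{Minors and ReLU networks}
\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:minors}]
Let $G$ be the complete bipartite graph. Compute optimal potentials by
Theorem~\ref{th:main}. Let $r$ be the reduced costs, and let $M$ be a
perfect matching on which they vanish. Write $c^{ij}$ for the matrix $c$
with row $i$ and column $j$ deleted.

If $M'$ is a matching that covers all vertices except row $i$ and
column~$j$, then the symmetric difference of $M$ and $M'$ contains a
directed path from $j$ to $i$ in~$H_M$. The reduced cost of $M'$ is at
least the length of that path. Conversely, exchanging the edges of $M$
along a simple path from $j$ to $i$ in $H_M$ gives such a matching $M'$,
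whose reduced cost equals the length of the path. By
Lemma~\ref{lem:distances},
\[
\tper(c^{ij})=\tper(c)-u_i-v_j+\dist_H(j,i).
\]
The arc lengths of $H$ take $O(n^4\log^2 n)$ gates. The graph $H$ is
strongly connected, so the Bellman--Ford updates from each column can be
started with the lengths of fixed paths having at most two arcs. This
yields all the distances with $O(n^4)$ further gates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relu}]
In the circuit of Theorem~\ref{th:main}, replace each gate $\min(a,b)$ by
$a-\max(0,a-b)$. The argument of every ReLU unit, as well as the output, is
then an integer linear combination of the inputs and the earlier units.
This proves the first claim.

For the second claim, let $w_{ij}$ be the edge weights. Put
$c_{ij}=\min(0,-w_{ij})$ on the edges, and $c_{ij}=0$ on the non-edges.
Every matching extends to a perfect matching of the complete bipartite
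graph, so the maximum weight of a matching is $-\tper(c)$.
\end{proof}

\end{document}
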